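\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bL}{\mathbf L}
\newcommand{\bS}{\mathbf S}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Typical arithmetic groups are not determined by their finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Order the finite-index subgroups of $SL_n(\bZ)$, $n\ge3$, by their index. We prove that the profinitely rigid ones have density zero. In fact almost every subgroup of index at most $x$ shares its finite quotients with $x^{c/\log\log x}$ pairwise non-isomorphic subgroups of the same index, and with superpolynomially many if $n$ is even. The same holds for a large family of $S$-arithmetic groups. Among Chevalley groups over $\bZ$ of rank at least two, the exceptions are exactly $E_8$, $F_4$ and $G_2$. The proof rests on a description of a typical finite-index subgroup.
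\end{abstract}
\maketitle

\section{Introduction}

The genus of a positive definite integral quadratic form in three or more variables has finitely many classes, and only rarely a single class. For arithmetic groups, the analogue of the first statement is a theorem of Aka \cite{Aka}. This paper proves an analogue of the second.

Following \cite{GZ}, two finitely generated residually finite groups are in the same \emph{genus} if they have the same finite quotients, or equivalently isomorphic profinite completions. A group which is alone in its genus is \emph{profinitely rigid}. Let $\cA$ denote the family of $S$-arithmetic groups $\Gamma\subset G(k)$, where:
\begin{enumerate}
\item $G$ is a simply connected, absolutely almost simple group over a number field $k$;
\item $S$ is a finite set of places which contains the Archimedean ones and no finite place where $G$ is anisotropic, and the $S$-rank of $G$ is at least $2$;
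\item the congruence kernel of $\Gamma$ is finite.
\end{enumerate}

Aka showed that a genus contains finitely many members of $\cA$, and that their number is unbounded. Further examples and invariants are given in \cite{KK,KKK}, and the non-arithmetic members of a genus are studied in \cite{MS}. The result closest to ours is due to Weiss Behar \cite{WB}. Apart from the types $E_8,F_4,G_2$ over $\bQ$, he finds in every higher rank arithmetic group with the congruence subgroup property infinitely many pairs of non-isomorphic finite-index subgroups in the same genus. All these examples are specially constructed, and they leave open whether rigidity is the rule or the exception.

Fix $\Gamma\in\cA$ and let $\cS(x)$ be the set of its subgroups of index at most $x$. For $\Delta\in\cS(x)$, let $g(\Delta)$ be the number of isomorphism classes of subgroups of $\Gamma$ with the same index and the same finite quotients as $\Delta$.

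\begin{thm}\label{thm:Z}
Let $G$ be a simply connected, almost simple Chevalley group of rank at least two and $\Gamma=G(\bZ)$. If $G$ is not of type $E_8$, $F_4$ or $G_2$, then the proportion of $\Delta\in\cS(x)$ with $g(\Delta)=1$ tends to zero. In particular, the profinitely rigid groups have density zero among the finite-index subgroups of $SL_n(\bZ)$, $n\ge3$, and of $Sp_{2n}(\bZ)$, $n\ge2$.
\end{thm}

In the three excluded types $g(\Delta)=1$ for every $\Delta$, by \cite{WB}. So Theorem \ref{thm:Z} completes a zero-one law.

For the general statement, let $r$ be the absolute rank of $G$ and $N$ the number of positive roots, and put
\[
R=\frac Nr,\quad \kappa=(\sqrt{R+1}-\sqrt R)^2,\quad \gamma=\frac{\kappa}{4R},\qquad L=\log x,\quad \lambda=\frac{L}{\log L}.
\]
We use the lower bound for subgroup growth of Goldfeld, Lubotzky and Pyber \cite{GLP} and of Lubotzky and Nikolov \cite{LN}:
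\begin{equation}\label{eq:low}
\log|\cS(x)|\ge(\gamma-o(1))\lambda L .
\end{equation}
It is proved there unconditionally if $k$ lies in a Galois extension of $\bQ$ over which $G$ is an inner form, and whose Galois group has an abelian subgroup of index at most four. This covers all $G$ over $\bQ$ and all split $G$ over abelian fields. Under the generalized Riemann hypothesis it is proved for all $\Gamma\in\cA$.

\begin{thm}\label{thm:main}
Let $\Gamma\in\cA$ satisfy \eqref{eq:low}. If $G$ has type $E_8$, $F_4$ or $G_2$, assume that $k\ne\bQ$ and that $k/\bQ$ is Galois. There is $c>0$ such that, for large $x$, all but a proportion $e^{-c\lambda^2}$ of the groups $\Delta\in\cS(x)$ satisfy
\[
g(\Delta)\ge e^{c\lambda}.
\]
If the center of $G$ has even order, they satisfy $g(\Delta)\ge e^{c\lambda^2}$.
\end{thm}

The proof begins with a description of almost all subgroups.

\begin{thm}\label{thm:shape}
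Let $\Gamma\in\cA$ satisfy \eqref{eq:low} and let $\epsilon>0$. There is $c>0$ such that, for large $x$, all but a proportion $e^{-c\lambda L}$ of the groups $\Delta\in\cS(x)$ have the following form. There are a set $E$ of at most $\epsilon\lambda$ primes, and a set $B$ of places not above $E$ with $\bigl||B|-\lambda/2N\bigr|\le\epsilon\lambda$, such that for each place $v\notin S$ above a prime $p\notin E$:
\begin{enumerate}
\item if $v\notin B$, then $\widehat\Delta$ contains $G(\cO_v)$;
\item if $v\in B$, then $k_v=\bQ_p$, $G$ splits over $k_v$, and $\widehat\Delta$ projects into an Iwahori subgroup of $G(\cO_v)$ and contains its pro-$p$ radical.
\end{enumerate}
\end{thm}

Theorem \ref{thm:shape} is a stability theorem for the upper bound on subgroup growth in \cite{GLP,LN}. Its proof follows the plan of those papers while keeping track of near equality. We then modify a typical subgroup by central twists, by diagram automorphisms, or by exchanging places. These three sources of examples are those of \cite{WB}, and the last has its origin in \cite{Aka}. Our task is to show that they almost always produce new groups. For central twists this depends on the $2$-part of an abelian quotient, which is invisible at the scale $e^{\lambda L}$ of \eqref{eq:low}, and we need a finer count at the scale $e^{\lambda^2}$.

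The results are statistical. They do not decide whether $SL_n(\bZ)$ itself is profinitely rigid, and they do not address Aka's conjecture that finiteness holds without condition (3).

After the preliminaries in \S2, we prove Theorem \ref{thm:shape} in \S3. The three constructions are given in \S4. In \S5 we show that they apply to almost all subgroups, and in \S6 we deduce Theorems \ref{thm:Z} and \ref{thm:main}.

\section{Notation, conventions and preliminaries}

\subsection{Conventions}
We fix $\Gamma\in\cA$ satisfying \eqref{eq:low}. Let $d=[k:\bQ]$, let $Z$ be the center of $G$, and write $|Z|$ for the order of $Z(\bar k)$. Put $\bG=\mathrm{Res}_{k/\bQ}G\subset GL_n$. The letters $C,c$ denote positive constants which may change from line to line. The constant $C$ depends only on $\Gamma$, and $x$ is always large. Note that $L=o(\lambda^2)$ and $\lambda^2=o(\lambda L)$. We call a subset of $\cS(x)$ \emph{rare} if its proportion is at most $e^{-c\lambda L}$.

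\subsection{The profinite completion}\label{sub:completion}
We identify a finite-index subgroup $\Delta$ with the open subgroup $K=\widehat\Delta$ of $\hG$, and write $g(K)=g(\Delta)$.

Choose an open normal subgroup $U$ of $\hG$ which meets the congruence kernel trivially, and a constant $p_0$ which is sufficiently large in terms of $\Gamma$. By strong approximation, $\Pi=\prod_{p>p_0}\bG(\bZ_p)$ is a direct factor of the images of $U$ and of $\hG$ in $G(\bA_{k,S})$. Its preimage in $U$ is normal in $\hG$. Hence
\[
\hG=K_0\times\Pi,
\]
where $K_0$ is an extension of a compact subgroup of $\prod_{p\le p_0}GL_n(\bQ_p)$ by the congruence kernel. For $p>p_0$ the group $\bG$ has semisimple reduction, and $\bG(\bZ_p)=\prod_{v|p}G(\cO_v)$ is a product of perfect groups.

By the comparison of level and index (\cite{Lub}, \cite[\S6.1]{LS}), every $K\in\cS(x)$ contains a principal congruence subgroup $U(m)$ of $U$ with $m\le x^C$. We may therefore regard $K$ as a subgroup of the finite group
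\[
F=\hG/U(m)=G_0\times\prod_{p\in\pi}G_p .
\]
Here $G_0$ is a quotient of $K_0$, the set $\pi$ consists of the primes $p>p_0$ dividing $m$, and $G_p$ has the form $\bG(\bZ/p^a)$. The following facts are standard.
\begin{enumerate}
\item[(F1)] $|F|\le x^C$ and $|\pi|\le C\lambda$.
\item[(F2)] Every subgroup of $G_0$ or $G_p$ is generated by $C$ elements. Indeed, the rank of $GL_n(\bZ_p)$ is bounded in terms of $n$; see \cite{LS}.
\item[(F3)] For $p\in\pi$, the groups $G_0$ and $G_{p'}$, $p'\ne p$, have abelian Sylow $p$-subgroups, and have no section which is simple of Lie type in characteristic $p$.
\end{enumerate}
The first part of (F3) holds because $p>n$. The second holds because a non-abelian composition factor of a subgroup of $GL_n(\bF_{p'})$ is of Lie type in characteristic $p'$, or has order bounded in terms of $n$ \cite[Theorem 0.2]{LP}.

\subsection{Regular primes}
Let $v|p$ with $p>p_0$. An Iwahori subgroup $I_v$ of $G(\cO_v)$ is the preimage of a Borel subgroup over the residue field. We write $I_v^+$ for its pro-$p$ radical and $T_v=I_v/I_v^+$. Call $v$ \emph{split} if $k_v=\bQ_p$ and $G$ splits over $k_v$. In that case $T_v=X_v\otimes\bF_p^\times$, where $X_v\cong\bZ^r$ is the coroot lattice.

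For a closed subgroup $H$ of $\bG(\bZ_p)$, or of $G_p$, let $H^+$ be the normal subgroup generated by its Sylow $p$-subgroups.

\begin{defn}
The group $H$ is of \emph{Borel type} if there are a set $B_p$ of places above $p$, possibly empty, and Iwahori subgroups $I_v$ such that
\[
\prod_{v\in B_p}I_v^+\times\prod_{v|p,\,v\notin B_p}G(\cO_v)\ \le\ H\ \le\ \prod_{v\in B_p}I_v\times\prod_{v|p,\,v\notin B_p}G(\cO_v).
\]
The group on the left is then $H^+$. A prime $p>p_0$ is \emph{regular} for $K$ if the projection $H_p$ of $K$ to $\bG(\bZ_p)$ is of Borel type, all places in $B_p$ are split, and $H_p^+\le K$. Otherwise $p$ is \emph{exceptional}. We let $B(K)$ be the union of the sets $B_p$ over the regular primes.
\end{defn}

Suppose that $B$ is a finite set of split places, and that for $v\in B$ the projection of $K$ to $G(\cO_v)$ lies between $I_v^+$ and $I_v$. Put $A_B=\prod_{v\in B}T_v$ and let $K_B$ be the image of $K$ in $A_B$. The group $Z_B=\prod_{v\in B}Z(k_v)$ is central in $\hG$ and embeds in $A_B$, and $Z(k)$ maps diagonally to $Z_B$.

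Let $\Omega_v$ be the group of automorphisms of $T_v$ induced by the normalizer of $I_v$ in $G^{\mathrm{ad}}(k_v)$. It acts through a subgroup of the Weyl group, of order dividing $|Z|$ \cite{IM}. Put $\Omega_B=\prod_{v\in B}\Omega_v$.

\subsection{Isomorphisms}
Let $K^\natural$ be the product of $Z(k)$ with the image of $K$ in $G(\bA_{k,S})$. Write $K\sim K'$ if $K^\natural$ and $K'^\natural$ are conjugate under $G^{\mathrm{ad}}(\bA_{k,S})$.

\begin{lem}\label{lem:iso}
\begin{enumerate}
\item The finite-index subgroups of $\Gamma$ isomorphic to a given one lie in at most $6d$ classes for $\sim$.
\item Suppose that $K\sim K'$, and that both project to groups between $I_v^+$ and $I_v$ for all $v$ in a finite set $B$ of split places. Then $K_BZ(k)$ and $K'_BZ(k)$ lie in one orbit of $\Omega_B$.
\end{enumerate}
\end{lem}

\begin{proof}
By superrigidity \cite[Chapter VIII, Theorem C]{Mar}, an isomorphism between finite-index subgroups of $\Gamma$ agrees, up to a homomorphism to $Z(k)$, with an automorphism of $G$ that is semilinear over an automorphism of $k$ preserving $S$. Such automorphisms form at most $6d$ cosets of $G^{\mathrm{ad}}(k)$. This proves (1). In (2), the group $I_v^+$ is the only Sylow $p$-subgroup of the projections of $K^\natural$ and $K'^\natural$ at $v$. So the conjugating element normalizes $I_v^+$, and hence $I_v$.
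\end{proof}

\subsection{Counting in abelian groups}
In sums, $q$ runs over prime powers, and $\Lambda(q)$ is the logarithm of the prime dividing $q$. For a finite abelian group $A$, let $\rho_q(A)$ be the number of factors of order divisible by $q$ in a cyclic decomposition. Then
\[
\log|A|=\sum_q\rho_q(A)\Lambda(q),\qquad \log|\Hom(A,M)|=\sum_q\rho_q(A)\rho_q(M)\Lambda(q).
\]
Put $\rho_q=\rho_q(A)$ and $j_q=\rho_q(M)$. The group $M$ is a quotient of $A$ exactly when $j_q\le\rho_q$ for all $q$. In that case Birkhoff's formula \cite{Bir} shows that the number of subgroups $A_0$ with $A/A_0\cong M$ is
\begin{equation}\label{eq:birk}
\theta\cdot\exp\Bigl(\sum_q j_q(\rho_q-j_q)\Lambda(q)\Bigr),\qquad 1\le\theta\le|A|^2 .
\end{equation}
Here we used that a Gaussian binomial coefficient exceeds its leading term by a factor less than $4$, and that $\rho_q>0$ for at most $\log_2|A|$ values of $q$. Similarly $|\mathrm{Aut}\,M|\ge|M|^{-2}|\mathrm{End}\,M|$. It follows that
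\begin{equation}\label{eq:onto}
\text{a proportion at least $|A|^{-2}$ of the maps in $\Hom(A,M)$ is surjective.}
\end{equation}

The next lemma refines the extremal estimate of \cite{GLP}.

\begin{lem}\label{lem:ab}
Fix $D$. Let $A=\prod_{i=1}^t\bZ/a_i$ with $a_i\ge2$, where no value occurs more than $D$ times. Let $\rho\le t$ be such that no prime power larger than $D$ divides more than $\rho$ of the $a_i$. Let $y\ge1$, and assume that $\ell:=\log y+R\log|A|\le2L$. Then $Rt\log L\le\ell+o(L)$, and the logarithm of the number of subgroups of index at most $y$ in $A$ is at most
\[
\kappa\rho\,(\ell-Rt\log L)+o(\lambda L)\ \le\ \gamma\,\ell^2/\log L+o(\lambda L).
\]
The error terms depend only on $D$ and $R$.
\end{lem}

\begin{proof}
Since repetitions are bounded, $t=O(\lambda)$. There are $x^{O(1)}$ abelian groups of order at most $y$. By \eqref{eq:birk} it is enough to bound $\sum j_q(\rho_q-j_q)\Lambda(q)$ when $\sum j_q\Lambda(q)\le\log y$.

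Fix $\eta>0$ and call $q$ \emph{popular} if $\rho_q\ge\eta\lambda$. The other $q$ contribute at most $2\eta\lambda L$, and those with $q\le D$ contribute $O(\lambda^2)$. The popular $q$ are the prime powers dividing an integer $Q$ with $\log Q\le2L/\eta\lambda$, that is, $Q\le L^{2/\eta}$. So $Q$ has $L^{o(1)}$ divisors, and the integers $b_i=a_i/\gcd(a_i,Q)$ take each value at most $L^{o(1)}$ times. For any fixed $\eta'>0$, only $o(\lambda)$ of them are smaller than $L^{1-\eta'}$. Hence
\[
\sum_{q\text{ not popular}}\rho_q\Lambda(q)=\sum_i\log b_i\ge t\log L-o(L),
\]
and therefore
\[
0\le\sum_{q\text{ popular}}(j_q+R\rho_q)\Lambda(q)\le\ell-Rt\log L+o(L).
\]
Since $(1-\kappa)^2=4\kappa R$, we have $j_q(\rho_q-j_q)\le\kappa\rho_q(j_q+R\rho_q)$. Sum this over the popular $q>D$, and let $\eta$ tend to zero, to get the first bound. The second follows by maximizing $t(\ell-Rt\log L)$.
\end{proof}

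\section{The shape of a typical subgroup}

We deduce Theorem \ref{thm:shape} from two propositions, which are proved at the end of the section. The first is a stable form of the main local inequality of \cite{LN}. Let $\Phi_e$ be the $e$-th cyclotomic polynomial.

\begin{prop}\label{prop:local}
Let $p>p_0$ and $H\le G_p$.
\begin{enumerate}
\item Modulo its largest normal $p$-subgroup, $H^+$ is perfect, and its simple quotients are of Lie type in characteristic $p$.
\item There are a normal subgroup $J\supset H^+$ of index at most $C$ in $H$, and a list of at most $C$ integers $e_i\le C$, such that $J/H^+$ embeds in $\prod_i\bZ/\Phi_{e_i}(p)$ and the following holds, with $s=\sum_i\deg\Phi_{e_i}$.
\begin{enumerate}
\item If $H$ is not of Borel type, then $[G_p:H]\ge C^{-1}p^{Rs+1/2}$.
\item If $H$ is of Borel type, then $[G_p:H]\ge p^{Rs}$. If all places in $B_p$ are split, then $J=H$ and the list consists of $r|B_p|$ ones. Otherwise the list contains both $1$ and an integer larger than $1$.
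\end{enumerate}
\end{enumerate}
\end{prop}

We fix such data for each $H$. Let $K\le F$ have projections $H_0$ and $H_p$, $p\in\pi$. Put $A=\prod_{p\in\pi}J_p/H_p^+$, and let $K^\flat$ be the image in $A$ of $K\cap(H_0\times\prod J_p)$.

\begin{prop}\label{prop:red}
\begin{enumerate}
\item $[F:K]\ge[A:K^\flat]\cdot\prod_{p\in\pi}[G_p:H_p]\cdot\prod_{p:\,H_p^+\not\le K}p$.
\item At most $e^{C\lambda^2}$ subgroups of $F$ have the same projections and the same group $K^\flat$ as $K$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{thm:shape} assuming the propositions}
We prove the following statement, for every $\epsilon>0$:
\begin{equation}\label{eq:typ}
\begin{gathered}
\text{outside a rare set, $K$ has at most $\epsilon\lambda$ exceptional primes,}\\
\text{and }\bigl||B(K)|-\lambda/2N\bigr|\le\epsilon\lambda .
\end{gathered}
\end{equation}
The theorem follows by taking for $E$ the exceptional primes and the primes up to $p_0$.

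Let $W$ be the product of those $p\in\pi$ for which $H_p$ is not of Borel type or $H_p^+\not\le K$. By (F1) and (F2) there are at most $x^C$ choices for $m$, the projections and $W$. Fix them. Let $u$ be the number of $p$ for which $H_p$ is of Borel type and $B_p$ contains a non-split place.

Let $A'$ be the product of all the cyclic groups $\bZ/\Phi_{e_i}(p)$, $p\in\pi$, and let $t$ be their number. Their orders repeat boundedly often. For $e>1$ the greatest common divisor of $\Phi_1(p)$ and $\Phi_e(p)$ divides $\Phi_e(1)$. So Lemma \ref{lem:ab} applies to $A'$ with $\rho=t-u$. The two propositions give
\[
[A:K^\flat]\cdot|A'|^R\le C^\lambda\,x\,W^{-1/2}.
\]
Since $A$ embeds in $A'$, duality shows that it has no more subgroups of a given index than $A'$ does. Write $t=\tau\lambda$, $u=\upsilon\lambda$ and $\log W=wL$. By Lemma \ref{lem:ab} and Proposition \ref{prop:red}(2), the logarithm of the number of $K$ with the fixed data is at most
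\[
\bigl(\kappa(\tau-\upsilon)(1-\tfrac w2-R\tau)+o(1)\bigr)\lambda L,
\]
and $\frac w2+R\tau\le1+o(1)$.

On the compact region $\tau\ge\upsilon\ge0$, $w\ge0$, $\frac w2+R\tau\le1$, the function $\kappa(\tau-\upsilon)(1-\frac w2-R\tau)$ has maximum $\gamma$. The maximum is attained only at $(\tau,\upsilon,w)=(1/2R,0,0)$. By \eqref{eq:low}, the groups $K$ whose parameters lie outside a fixed neighborhood of this point form a rare set.

The number of exceptional primes is at most $(\upsilon+w+o(1))\lambda$, and $t$ differs from $r|B(K)|$ by at most $C$ times this number. As $2Rr=2N$, we obtain \eqref{eq:typ}. \qed

\begin{cor}\label{cor:fiber}
Fix $m$, the projections $H_0,H_p$, the set $B=B(K)$ and the group $K_B$. At most $\exp(C\epsilon\lambda L+C\lambda^2)$ groups $K$ have these data and at most $\epsilon\lambda$ exceptional primes.
\end{cor}

\begin{proof}
Fix also the set of exceptional primes, and split $A=A_1\times A_2$ according to regular and exceptional primes. The projection of $K^\flat$ to $A_1$ has index at most $C^\lambda$ in $K_B$, so there are at most $e^{C\lambda^2}$ choices for it. The group $A_2$ has at most $C\epsilon\lambda$ generators. So there are at most $x^{C\epsilon\lambda}$ choices for $K^\flat\cap A_2$ and for a homomorphism from that projection to $A_2/(K^\flat\cap A_2)$. These determine $K^\flat$, and Proposition \ref{prop:red}(2) applies.
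\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}
The kernel of reduction modulo $p$ is a $p$-group. If $H$ does not contain it, the index of $H$ is at least $p$ times the index of its reduction. So we may assume that $H\le\bG(\bF_p)$.

We use the following results of Nori \cite{Nori}. The one-parameter groups $t\mapsto\exp(t\log u)$, for $u\in H$ of order $p$, generate a connected $\bF_p$-subgroup $\bN$ of $\bG$, which is determined by its Lie algebra. Moreover $H^+=\bN(\bF_p)^+$, and this group has index at most $C$ in $\bN(\bF_p)$. The radical of $\bN$ is unipotent, so (1) follows.

By the Frattini argument and the Schur--Zassenhaus theorem, some subgroup of order prime to $p$ maps onto $H/H^+$. By Jordan's theorem it has an abelian subgroup $V$ of bounded index. The units of the algebra spanned by $V$ form an $\bF_p$-torus in $GL_n$. The elements of this torus which lie in $\bG$ and preserve $\mathrm{Lie}\,\bN$ form a subgroup containing $V$. This subgroup is defined by equations of bounded degree, so it has at most $C$ components. Let $\bS$ be its identity component, and put $\bM=\bN\bS$ and $s=\dim\bM/\bN$.

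The group $(V\cap\bS)H^+$ has bounded index in $H$ and lies in $\bM(\bF_p)$. Hence
\begin{equation}\label{eq:codim}
[\bG(\bF_p):H]\ge C^{-1}p^{\operatorname{codim}\bM}.
\end{equation}
Modulo $H^+$ this group is abelian, and it maps to $(\bM/\bN)(\bF_p)$ with bounded kernel. Frobenius acts on the character lattice of the torus $\bM/\bN$ through an element of finite order in $GL_s(\bZ)$, and there are finitely many conjugacy classes of such elements. Let $\prod\Phi_{e_i}$ be its characteristic polynomial. Then $(\bM/\bN)(\bF_p)$ maps to $\prod\bZ/\Phi_{e_i}(p)$ with bounded kernel. A quotient of a finite abelian group is isomorphic to a subgroup of it. So we obtain $J$ by passing to a subgroup of bounded index and then to its normal core in $H$.

It remains to estimate the codimension. Work over $\bar\bF_p$, where $\bG$ is a product of $d$ copies of $G$. Write $\nu(\cdot)$ for the dimension of a maximal connected unipotent subgroup, and $\beta(\cdot)$ for the dimension of a Borel subgroup. Let $\bar\bM$ be the reductive quotient of $\bM$.

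A maximal torus of the radical of $\bM$ has dimension $s$. Its centralizer in $\bG$ is a Levi subgroup $\bL=\bL_1\times\dots\times\bL_d$, and the dimensions $c_i$ of the centers of the $\bL_i$ satisfy $\sum c_i\ge s$. Since $\bL\cap\bM$ maps onto $\bar\bM$, we have $\nu(\bar\bM)\le\nu(\bL)$. From $\dim\bM=\beta(\bM)+\nu(\bar\bM)$ we get
\[
\operatorname{codim}\bM\ \ge\ \beta(\bG)-\beta(\bM)+\sum_{i=1}^d\bigl(N-\nu(\bL_i)\bigr).
\]
If $c_i$ is $0$ or $r$, then $N-\nu(\bL_i)=Rc_i$. Otherwise the simple factors of $\bL_i$ have Coxeter number less than that of $G$, which is $2R$. Then $\nu(\bL_i)\le(r-c_i)(R-\frac12)$, and $N-\nu(\bL_i)\ge Rc_i+\frac12$.

So $\operatorname{codim}\bM\ge Rs+\frac12$, unless $\bM$ is parabolic and each $\bL_i$ is a torus or a whole factor. In the latter case $\bM$ is a product of Borel subgroups and whole factors, and $\bN$ is generated by the unipotent elements of $\bM$. As $H$ normalizes $\bN$ and contains $\bN(\bF_p)^+$, it is then of Borel type. Together with \eqref{eq:codim} this proves (a).

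If $H$ is of Borel type, we use in place of $\bM/\bN$ the $\bF_p$-torus whose group of points is $\prod_{v\in B_p}T_v$. Its dimension is $s=r\sum_{v\in B_p}[k_v:\bQ_p]$. It has a non-trivial split part if $B_p$ is non-empty, and it is split exactly when all $v\in B_p$ are split. Since $[G(\cO_v):I_v]\ge p^{N[k_v:\bQ_p]}$, we get (b). \qed

\subsection{Proof of Proposition \ref{prop:red}}
By Goursat's lemma, $H_p/(K\cap H_p)$ is a section of the product of the other factors of $F$. By (F3) and Proposition \ref{prop:local}(1),
\begin{equation}\label{eq:pgroup}
H_p^+/(K\cap H_p^+)\ \text{ is a $p$-group.}
\end{equation}
Put $J=H_0\times\prod J_p$ and $J^+=H_0\times\prod H_p^+$. The index of $K$ in $H_0\times\prod H_p$ is at least
\[
[J:K\cap J]=[A:K^\flat]\,[J^+:K\cap J^+].
\]
The last factor is divisible by $[H_p^+:K\cap H_p^+]$ for each $p$. This proves (1).

For (2) we rebuild $K$ in three steps. Let $Y=\prod H_p/H_p^+$ and let $K_Y$ be the image of $K$ in $Y$, so that $K_Y\cap A=K^\flat$.

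\emph{Step 1: the group $K_Y$.} The group $Y/A$ has order at most $C^\lambda$, so there are at most $e^{C\lambda^2}$ choices for the image $P$ of $K_Y$ in it. Given $P$, the group $K_Y/K^\flat$ is a complement to $A/K^\flat$ in a fixed extension. There are at most $|A|\cdot|H^1(P,A/K^\flat)|$ complements. A composition series of $P$ has length at most $C\lambda$ and factors of order at most $C$. The first cohomology of such a factor, with coefficients in a finite abelian group with $C\lambda$ generators, has order at most $C^\lambda$. By inflation and restriction, $|H^1(P,A/K^\flat)|\le e^{C\lambda^2}$.

\emph{Step 2: the image of $K$ in $H_0\times Y$.} It is given by a normal subgroup $D$ of $H_0$ and an epimorphism $\psi:K_Y\to H_0/D$. By (F2) there are at most $x^C$ choices for $D$ and for the abelian normal subgroup $\psi(K^\flat)$. The quotient of $H_0/D$ by $\psi(K^\flat)$ has $C$ generators and is a section of a product of groups of order at most $C$, so its order is bounded. Hence there are at most $C^\lambda$ choices for the induced map from $K_Y$ to this quotient. On its kernel, $\psi$ maps to an abelian group with $C$ generators, which leaves at most $|K_Y|^C$ choices. Finally there are at most $x^C$ choices for the values of $\psi$ on coset representatives. In all we have at most $x^C$ possibilities.

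\emph{Step 3: replacing $H_p/H_p^+$ by $H_p$, one prime at a time.} Let $Q$ be the projection of the current image of $K$ to the factors other than the one at $p$. The new image is given by a normal subgroup $D\supset K\cap H_p$ of $H_p$ and an epimorphism $\psi:Q\to H_p/D$. The composite $Q\to H_p/DH_p^+$ is already known; let $Q_0$ be its kernel. By \eqref{eq:pgroup}, $\psi(Q_0)=DH_p^+/D$ is a $p$-group, and by (F3) it is abelian.

There are at most $|G_p|^C$ choices for $D$. There are then at most $|F|_p^C$ choices for $\psi|_{Q_0}$, where $|F|_p$ is the $p$-part of $|F|$. Since $Q/Q_0$ has $C$ generators, each choice has at most $|G_p|^C$ extensions to $Q$. The product of these bounds over $p\in\pi$ is at most $|F|^C\le x^C$. \qed

\section{Examples}

We now give three ways to turn $K\in\cS(x)$ into isomorphic open subgroups of $\hG$ with the same index. By Lemma \ref{lem:iso}(1), if these lie in $M$ classes for $\sim$, then $g(K)\ge M/6d$. In this section $B=B(K)$.

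\subsection{Central twists}

\begin{lem}\label{lem:twist}
Suppose that $K_B$ has a quotient $\bF_2^{\,u}$, and that $Z_B$ has a subgroup $Z'\cong\bF_2^{\,u}$ with $Z'\cap K_B=1$. Then $g(K)\ge 2^{u^2}C^{-\lambda}$.
\end{lem}

\begin{proof}
Each $f\in\Hom(\bF_2^{\,u},Z')$ defines a homomorphism from $K$ to $Z'$. Its graph $K^f=\{yf(y):y\in K\}$ is a complement to $Z'$ in $K\times Z'$. So it is isomorphic to $K$ and has the same index.

If $K^f_BZ(k)=K^{f'}_BZ(k)$, then $f'f^{-1}$ takes values in $Z'\cap K_B^fZ(k)$, which has order at most $|Z|$. Thus there are at least $2^{u^2}|Z|^{-u}$ distinct groups $K^f_BZ(k)$. Since $u\le C\lambda$ and $|\Omega_B|\le C^\lambda$, Lemma \ref{lem:iso} gives the claim.
\end{proof}

\subsection{Diagram automorphisms and exchange of places}
Put $X_p=\bigoplus_{v\in B,\,v|p}X_v$, and let $W_p$ be the finite group of automorphisms of $X_p$ which preserve the set of coroots. The group $\prod W_p$ acts on $A_B$.

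\begin{defn}
The group $K$ is \emph{$\delta$-symmetric} if $K_BZ_B$ is invariant under an involution $(\sigma_p)\in\prod W_p$ such that $\sigma_p\ne\pm1$ for at least $\delta\lambda$ primes $p$.
\end{defn}

\begin{lem}\label{lem:outer}
Suppose that $|Z|$ is odd. If $|Z|=1$, suppose that $k\ne\bQ$ is Galois over $\bQ$. If $K$ is not $\delta$-symmetric, then
\[
g(K)\ge\frac1{6d}\,2^{|B|/2d-d\delta\lambda}.
\]
\end{lem}

\begin{proof}
We define a set $\cT$ of commuting involutions of $\hG$. Suppose first that $|Z|>1$. Then $G$ has type $E_6$, or type $A_r$ with $r$ even. For each $v\in B$, let $\tau_v$ act on $G(\cO_v)$ as a diagram involution preserving $I_v$, and trivially on the other factors. On $X_v$ it has both eigenvalues $\pm1$. Let $\cT=\{\tau_v\}$.

Suppose next that $|Z|=1$. At least $|B|/d$ primes lie below $B$, and they split completely in $k$. For such a prime $p$ the factors $G(\cO_v)$, $v|p$, are isomorphic, so any two can be exchanged. Assume that above at least half of these primes there is a place outside $B$. At each of them choose one place in $B$ and one outside $B$, and exchange the two factors for $p$ in an arbitrary subset. The resulting groups are pairwise inequivalent, since they have prosolvable projections at different sets of places. This proves the lemma in that case. Otherwise, for at least $|B|/2d$ primes $p$, there is an involution $\tau_p$ which exchanges two factors at places of $B$ together with their Iwahori subgroups. Let $\cT=\{\tau_p\}$.

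In both remaining cases $|\cT|\ge|B|/2d$, and $\Omega_B\rtimes\bF_2^{\cT}$ acts on $A_B$. Let $\Sigma\le\bF_2^\cT$ be the image of the stabilizer of $K_BZ_B$. By Lemma \ref{lem:iso}(2), the groups $\tau K$, $\tau\in\bF_2^\cT$, lie in at least $2^{|\cT|-\dim\Sigma}$ classes for $\sim$.

The subspace $\Sigma$ contains a vector $\tau$ of weight at least $\dim\Sigma$. Since $|\Omega_B|$ is odd, an odd power of a lift of $\tau$ to the stabilizer has order at most two, and is conjugate to $\tau$ under $\Omega_B$. It differs from $\pm1$ at no fewer than $(\dim\Sigma)/d$ primes. Hence $\dim\Sigma<d\delta\lambda$.
\end{proof}

\section{The examples apply to almost all subgroups}

\subsection{Symmetric subgroups}

\begin{prop}\label{prop:sym}
For every $\delta>0$, the $\delta$-symmetric groups form a rare set.
\end{prop}

\begin{proof}
By \eqref{eq:typ} we need only count those with at most $\epsilon\lambda$ exceptional primes, for an $\epsilon$ to be chosen. There are at most $x^C$ choices for $m$, the projections, $B$ and the involution $\sigma$. Fix them, and write $A_B$ additively.

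Let $X_p^\pm$ be the eigenlattices of $\sigma_p$, and put $A^\pm=\prod_pX_p^\pm\otimes\bF_p^\times\le A_B$. Then $|A^+||A^-|=|A_B|$. Both eigenlattices are non-zero at $\delta\lambda$ primes, so $|A^\pm|\ge x^{\delta/2}$.

Put $M=K_B+Z_B$ and $M^\pm=M\cap A^\pm$. As $M$ is invariant,
\[
2M\le M^++M^-\le M .
\]
So $M^+$ and $M^-$ determine $M$, and then $K_B$, up to $e^{C\lambda^2}$ choices. Also $|M^+||M^-|\ge C^{-\lambda}|M|$. Projecting $K$ to $\prod_{v\in B}G(\cO_v)$ shows that $[A_B:K_B]\,|A_B|^R\le x$. Hence the numbers $\ell_\pm=\log[A^\pm:M^\pm]+R\log|A^\pm|$ satisfy
\[
\ell_++\ell_-\le L+C\lambda,\qquad\ell_\pm\ge\delta L/2 .
\]
It follows that $\ell_+^2+\ell_-^2\le(1-\delta^2/2+o(1))L^2$. Apply Lemma \ref{lem:ab} to $A^+$ and to $A^-$, sum over the two indices, and then apply Corollary \ref{cor:fiber}. The logarithm of the number of groups $K$ is at most
\[
\bigl(\gamma(1-\delta^2/2)+C\epsilon+o(1)\bigr)\lambda L .
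\]
Take $\epsilon$ small and compare with \eqref{eq:low}.
\end{proof}

\subsection{The center of a typical subgroup}

\begin{prop}\label{prop:center}
Suppose that $|Z|$ is even. There are $b,c>0$ such that all but a proportion $e^{-c\lambda^2}$ of the groups $K\in\cS(x)$ satisfy the hypothesis of Lemma \ref{lem:twist} with some $u\ge b\lambda$.
\end{prop}

\begin{proof}
We cover almost all of $\cS(x)$ by families which can be counted up to a factor $x^C$.

\emph{Step 1: families.} A \emph{family} is specified by $m\le x^C$, a set $B$ of split places above $\pi$, Iwahori subgroups $I_v$ for $v\in B$, and a subgroup $K'$ of the product of the factors of $F$ away from $B$. Its members are the $K\le F$ of index at most $x$ which project onto $K'$ and satisfy
\[
\prod_{v\in B}I_v^+\le K\le\prod_{v\in B}I_v\times K' .
\]
Given $K$, $m$ and $B$, the other data are determined. So each $K\in\cS(x)$ belongs to at most $x^C$ families.

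A member corresponds to a subgroup $A_0\le A_B$, namely the image of $K\cap\prod I_v$, together with an arbitrary homomorphism $K'\to A_B/A_0$. Its index is $[A_B:A_0]$ times a number which depends only on the family. Put
\[
\rho_q=\rho_q(A_B),\qquad d_q=\rho_q(K'^{\,\mathrm{ab}}),\qquad \rho=r|B| .
\]
Then $\rho_q\le\rho=\rho_2$ for all $q$. By (F1) there is a constant $C_1$ with
\begin{equation}\label{eq:C1}
\sum_q(\rho_q+d_q)\Lambda(q)\le C_1L .
\end{equation}
Put $a=\gamma/3C_1$ and $\delta=a/64r$. Call a family \emph{large} if it has at least $e^{\gamma\lambda L/2}$ members and $K'^{\,\mathrm{ab}}$ has at most $\delta\lambda$ generators.

Suppose that $K$ has at most $\epsilon\lambda$ exceptional primes, and take its family with $B=B(K)$. Then $K'$ is the product of some whole perfect factors of $F$ and a group with at most $C\epsilon\lambda$ generators. There are at most $x^{C\epsilon\lambda+C}$ such families. For small $\epsilon$, \eqref{eq:typ} and \eqref{eq:low} therefore show that, outside a rare set, $K$ belongs to a large family with $B=B(K)$. Since $x^C=e^{o(\lambda^2)}$, it is enough to prove the assertion within each large family, with constants independent of the family.

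\emph{Step 2: the isomorphism type of $A_B/A_0$.} Fix a large family. For a member, put $j_q=\rho_q(A_B/A_0)$. The vectors $j=(j_q)$ which occur are the integer points of a convex set
\[
\mathcal J=\Bigl\{j:\ 0\le j_q\le\rho_q,\ \ \sum_qj_q\Lambda(q)\le\ell_0\Bigr\}
\]
that are non-increasing along the powers of each prime. There are at most $x^C$ of them. By \eqref{eq:birk}, the number of members with a given $j$ is $\exp(\mathcal E(j)+O(L))$, where
\[
\mathcal E(j)=\sum_qj_q(\rho_q+d_q-j_q)\Lambda(q).
\]

Let $j^*$ maximize $\mathcal E$ on $\mathcal J$. There is a Lagrange multiplier $\mu\ge0$ such that $j_q^*$ is the point of $[0,\rho_q]$ nearest to $(\rho_q+d_q-\mu)/2$. In particular $j^*$ is non-increasing along the powers of each prime, so its integer part occurs in the family. If $j_q^*$ is not an integer, then $\rho_q\ge1$ and $\mu<\rho_q+d_q$, and rounding $j_q^*$ down lowers $\mathcal E$ by at most $(\mu+1)\Lambda(q)$. By \eqref{eq:C1} the total loss is $O(L)$. So the family has $\exp(\mathcal E(j^*)+O(L))$ members.

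Since $\mathcal E$ is quadratic and $j^*$ is its maximum on a convex set,
\[
\mathcal E(j^*)-\mathcal E(j)\ge\sum_q(j_q-j_q^*)^2\Lambda(q)\qquad(j\in\mathcal J).
\]
Hence all but a proportion $e^{-c\lambda^2}$ of the members satisfy
\begin{equation}\label{eq:near}
|j_q-j_q^*|\le a\lambda/8\quad\text{for all }q .
\end{equation}

\emph{Step 3: the prime $2$.} By \eqref{eq:C1}, $\mathcal E(j^*)\le C_1L\max_qj_q^*$. The family is large, so $j_q^*\ge a\lambda$ for some $q$. Thus $(\rho+\delta\lambda-\mu)/2\ge a\lambda$, which gives
\[
\rho\ge\rho-\mu\ge a\lambda .
\]
Let $q_0$ be the largest power of $2$ with $\rho_{q_0}\ge\rho-a\lambda/2$. It exists because $\rho_2=\rho$. Then $j^*_{q_0}\ge a\lambda/4$. Also $j_2^*\le(\rho+\delta\lambda)/2\le\rho-a\lambda/4$. So \eqref{eq:near} implies
\begin{equation}\label{eq:two}
j_{q_0}\ge a\lambda/8,\qquad \rho-j_2\ge a\lambda/8 .
\end{equation}
Let $B_0$ be the set of $v\in B$ whose residue characteristic $p_v$ satisfies $2q_0\nmid p_v-1$. By the choice of $q_0$, we have $r|B_0|=\rho-\rho_{2q_0}>a\lambda/2$.

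\emph{Step 4: the central involutions.} Fix $j$ satisfying \eqref{eq:two}, and an abelian group $M$ with these invariants. Every $A_0$ with $A_B/A_0\cong M$ carries the same number of members. So for a uniformly random member of type $j$, the group $A_0$ is distributed as the kernel of a uniformly random epimorphism $A_B\to M$.

For $v\in B_0$ choose an involution $z_v\in Z(k_v)$. Let $2^e$ be the $2$-part of $p_v-1$, so that $2^e\le q_0$. Since $T_v\cong(\bZ/(p_v-1))^r$, we can write $z_v=2^{e-1}y_v$, where $y_v$ generates a direct summand of order $2^e$. Let $\phi$ be uniformly random in $\Hom(A_B,M)$. The elements $\phi(z_v)$ are independent. Each is uniform in the corresponding $\bF_2$-space $2^{e-1}M[2^e]$, whose dimension is $j_{2^e}\ge j_{q_0}$.

Put $u_0=\lfloor a\lambda/16r\rfloor$. If the $\phi(z_v)$ span a space of dimension less than $u_0$, then at least $|B_0|-u_0$ of them lie in the span of their predecessors. The probability of this event is at most
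\[
2^{|B_0|}\,2^{-(j_{q_0}-u_0)(|B_0|-u_0)}\le e^{-c\lambda^2}.
\]
By \eqref{eq:onto}, conditioning on surjectivity multiplies it by at most $x^C$.

So for all but a proportion $e^{-c\lambda^2}$ of the members, \eqref{eq:two} holds and $Z_B$ has a subgroup $Z''\cong\bF_2^{\,u_0}$ with $Z''\cap A_0=1$. The group $K_B/A_0$ is a quotient of $K'^{\,\mathrm{ab}}$, so $Z''\cap K_B$ has dimension at most $\delta\lambda$. A complement $Z'$ to it in $Z''$ meets $K_B$ trivially, and its dimension $u$ satisfies $a\lambda/32r\le u\le u_0$. Finally
\[
\rho_2(K_B)\ge\rho_2(A_0)\ge\rho-j_2\ge u,
\]
so $K_B$ has a quotient $\bF_2^{\,u}$.
\end{proof}

\section{Proof of Theorems \ref{thm:Z} and \ref{thm:main}}

If $|Z|$ is even, Theorem \ref{thm:main} follows from Proposition \ref{prop:center} and Lemma \ref{lem:twist}.

Suppose that $|Z|$ is odd, and put $\delta=1/(16d^2N)$. By \eqref{eq:typ} and Proposition \ref{prop:sym}, outside a rare set we have $|B(K)|\ge\lambda/4N$ and $K$ is not $\delta$-symmetric. For such $K$, Lemma \ref{lem:outer} gives
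\[
g(K)\ge\frac1{6d}\,2^{\lambda/(16dN)} .
\]
This proves Theorem \ref{thm:main}.

The groups $G(\bZ)$ of Theorem \ref{thm:Z} have trivial congruence kernel \cite{Mat}, and they satisfy \eqref{eq:low} unconditionally \cite{GLP}. So Theorem \ref{thm:Z} is a special case. \qed

\begin{thebibliography}{KKK}

\bibitem[Aka]{Aka} M. Aka, \emph{Arithmetic groups with isomorphic finite quotients}, J. Algebra \textbf{352} (2012), 322--340.

\bibitem[Bir]{Bir} G. Birkhoff, \emph{Subgroups of abelian groups}, Proc. London Math. Soc. (2) \textbf{38} (1935), 385--401.

\bibitem[GLP]{GLP} D. Goldfeld, A. Lubotzky and L. Pyber, \emph{Counting congruence subgroups}, Acta Math. \textbf{193} (2004), 73--104.

\bibitem[GZ]{GZ} F. Grunewald and P. Zalesskii, \emph{Genus for groups}, J. Algebra \textbf{326} (2011), 130--168.

\bibitem[IM]{IM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

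\bibitem[KK]{KK} H. Kammeyer and S. Kionke, \emph{On the profinite rigidity of lattices in higher rank Lie groups}, arXiv:2009.13442.

\bibitem[KKK]{KKK} H. Kammeyer, S. Kionke and R. K\"ohl, \emph{Profiniteness of higher rank volume}, arXiv:2412.13056.

\bibitem[LP]{LP} M. Larsen and R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

\bibitem[Lub]{Lub} A. Lubotzky, \emph{Subgroup growth and congruence subgroups}, Invent. Math. \textbf{119} (1995), 267--295.

\bibitem[LN]{LN} A. Lubotzky and N. Nikolov, \emph{Subgroup growth of lattices in semisimple Lie groups}, Acta Math. \textbf{193} (2004), 105--139.

\bibitem[LS]{LS} A. Lubotzky and D. Segal, \emph{Subgroup growth}, Progress in Mathematics 212, Birkh\"auser, 2003.

\bibitem[Mar]{Mar} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Mat]{Mat} H. Matsumoto, \emph{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 1--62.

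\bibitem[MS]{MS} D. B. McReynolds and R. Spitler, \emph{Linear representations and profinite completions, II}, arXiv:2612.34979.

\bibitem[Nor]{Nori} M. V. Nori, \emph{On subgroups of $GL_n(\bF_p)$}, Invent. Math. \textbf{88} (1987), 257--275.

\bibitem[WB]{WB} A. Y. Weiss Behar, \emph{Profinite non-rigidity of arithmetic groups}, arXiv:2302.13266.

\end{thebibliography}
\end{document}
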